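\documentclass[letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{float}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof That $K_{92}$ Has\\ Two Perfect One-Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  A 1-factorization is perfect if every two of its factors form a Hamilton cycle.
  Maciosowski recently found two starters that give perfect 1-factorizations of $K_{92}$, and deduced from two results of Ihrig that these are not isomorphic.
  We give a short, self-contained proof of this theorem from the same starters.
  The cycle decomposition of one permutation per starter shows both that we have two 1-factorizations and that they are not isomorphic.
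\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{1-factorization} of a graph splits its edge set into perfect matchings, called \emph{factors}, and it is \emph{perfect} if every two factors form a Hamilton cycle.
A conjecture of Kotzig~\cite{kotzig} asks for a perfect 1-factorization of each complete graph of even order at least $4$; Rosa~\cite{rosa} surveys the work on it.
The conjecture holds in an asymptotic sense, as shown by Cheng and Sgueglia~\cite{cheng}.
Individual orders obtained by computer search include $50$, due to Ihrig, Seah and Stinson~\cite{iss}, $52$, due to Wolfe~\cite{wolfe}, and $56$, due to Pike~\cite{pike}.
Maciosowski~\cite{mac} added the order $92$, with two non-isomorphic examples.

In this paper we simplify the proof of Maciosowski's theorem (Theorem~\ref{thm:main}).
The original proof recognizes two sets of pairs as starters through a series of lemmas on admissible subgroups and their orbits, which also serve to set up the search.
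It then separates the two 1-factorizations with two results of Ihrig.
One implies that, for $n \ne 27$, starters in $\Z_n$ giving isomorphic perfect 1-factorizations are unit multiples of each other~\cite[Corollary~4.4]{ihrig03}.
The other bounds the number of vertices fixed by an automorphism~\cite[Remark~1.3(d)]{ihrig89}.

We use neither these results nor the lemmas on admissible subgroups.
We regard a starter as an involution $\sigma$ and write down the cycles of the map $x \mapsto x - \sigma(x)$.
That this map is a permutation is exactly the starter condition, and its cycle type is an isomorphism invariant of the 1-factorization (Lemma~\ref{lem:type}).
Non-isomorphism therefore needs no calculation beyond checking that the starters are starters.
The invariant comes from the vertex cycles studied by Kaski, de Souza Medeiros, \"Osterg{\aa}rd and Wanless~\cite{kmow}, whose lengths Gill and Wanless~\cite[Section~4]{gw} used to distinguish the perfect 1-factorizations of $K_{16}$.

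The two starters are Maciosowski's.
We take them only as lists of numbers and prove every property that we need.
For perfection we follow~\cite{mac} in using the multiplier argument of Dinitz and Stinson~\cite{ds}, which leaves $15$ cycles to trace for each starter.
We do not shorten this finite check, but we record it in Appendix~\ref{app:cycles} in a form that can be followed by hand.

\section{Main Result}\label{sec:main}

\begin{theorem}[Maciosowski]\label{thm:main}
  Up to isomorphism, there are at least two perfect 1-factorizations of $K_{92}$.
\end{theorem}

We prove this in Section~\ref{sec:91}, after one lemma for perfection and one for non-isomorphism.

\subsection{Multiplier Symmetry}\label{sec:multiplier}

Let $n \ge 3$ be odd and let $\sigma$ be an involution of $\Z_n$ whose only fixed point is $0$.
We call $\sigma$ a \emph{starter} if its \emph{difference map}
\[ \theta(x) = x - \sigma(x) \]
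permutes $\Z_n \setminus \{0\}$.
This is the usual definition, applied to the pairs $\{x, \sigma(x)\}$.
On the vertex set $\Z_n \cup \{\infty\}$, let $F_i$, for $i \in \Z_n$, be the perfect matching that joins $i$ to $\infty$ and joins every other $x \in \Z_n$ to $\sigma(x - i) + i$.
Distinct $a, b \in \Z_n$ are joined in $F_i$ precisely when $\theta(a - i) = a - b$, and for a starter this holds for exactly one $i$.
So the $F_i$ form a 1-factorization of $K_{n + 1}$, said to be \emph{induced} by $\sigma$.

\begin{lemma}\label{lem:multiplier}
  If $\sigma$ is a starter in $\Z_n$ and $u$ is a unit with $\sigma(ux) = u\sigma(x)$ for all $x$, then $F_i \cup F_j \cong F_0 \cup F_d$ whenever $j - i = \pm u^r d$ for some integer $r$.
\end{lemma}
\begin{proof}
  Exchanging $i$ and $j$ if necessary, assume that $j - i = u^r d$.
  The bijection that fixes $\infty$ and sends $x$ to $u^r x + i$ carries each $F_m$ to $F_{u^r m + i}$.
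  In particular it carries $F_0$ to $F_i$ and $F_d$ to $F_j$.
\end{proof}

For $d \ne 0$, follow the cycle of $F_0 \cup F_d$ that contains $\infty$, leaving $\infty$ along $F_0$.
The vertices that we enter along edges of $F_0$ are
\begin{equation}\label{eq:walk}
  x_0 = 0, \qquad x_{k + 1} = \sigma\bigl(\sigma(x_k - d) + d\bigr),
\end{equation}
up to the first $k$ with $x_k = d$, at which point $F_d$ leads back to $\infty$.
This cycle has $2k + 2$ vertices.

\subsection{Isomorphism}\label{sec:isomorphism}

An \emph{isomorphism} between two 1-factorizations is a bijection of their vertex sets that carries factors to factors.

\begin{lemma}\label{lem:type}
  If two starters in $\Z_n$ induce isomorphic 1-factorizations, then their difference maps have the same cycle type on $\Z_n \setminus \{0\}$.
\end{lemma}
\begin{proof}
  Given a 1-factorization of a complete graph and distinct vertices $a$, $b$ and $x$, let $\pi_{a,b}(x)$ be the neighbour of $b$ in the factor containing $\{a, x\}$.
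  Then $\pi_{a,b}$ and $\pi_{b,a}$ are mutually inverse permutations of the vertices other than $a$ and $b$.
  Call their common cycle type the \emph{type} of the edge $\{a, b\}$.
  Types are defined from the factors alone, so isomorphisms preserve them.

  Suppose that the 1-factorization is induced by $\sigma$, and let $b, z \in \Z_n$ with $z \ne 0$.
  The edge $\{\infty, b - z\}$ lies in $F_{b - z}$, so
  \[ \pi_{\infty,b}(b - z) = \sigma(z) + b - z = b - \theta(z). \]
  Hence the type of every edge at $\infty$ is the cycle type of $\theta$.

  It remains to note that an isomorphism $\alpha$ between the two induced 1-factorizations maps some edge at $\infty$ to an edge at $\infty$.
  If $\alpha$ fixes $\infty$, any such edge will do, and otherwise we take $\{\infty, \alpha^{-1}(\infty)\}$.
\end{proof}

\subsection{The Case \texorpdfstring{$n = 91$}{n = 91}}\label{sec:91}

Table~\ref{tab:starters} contains the pairs found in~\cite{mac}, one array for each $u \in \{16, 9\}$.
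In each array the middle two rows are $u$ times the top two, and the bottom two rows are $u^2$ times the top two, modulo $91$.

\begin{table}[H]
  \centering
  \small
  \setlength{\tabcolsep}{4pt}
  \begin{tabular}{ll*{15}{r}}
    \toprule
    $u = 16$ & $x$    & 1  & 2  & 4  & 5  & 7  & 8  & 9  & 10 & 11 & 15 & 20 & 27 & 28 & 33 & 49 \\
             & $y$    & 41 & 40 & 25 & 79 & 26 & 35 & 17 & 45 & 44 & 62 & 59 & 39 & 60 & 88 & 55 \\
    \addlinespace
             & $ux$   & 16 & 32 & 64 & 80 & 21 & 37 & 53 & 69 & 85 & 58 & 47 & 68 & 84 & 73 & 56 \\
             & $uy$   & 19 & 3  & 36 & 81 & 52 & 14 & 90 & 83 & 67 & 82 & 34 & 78 & 50 & 43 & 61 \\
    \addlinespace
             & $u^2x$ & 74 & 57 & 23 & 6  & 63 & 46 & 29 & 12 & 86 & 18 & 24 & 87 & 70 & 76 & 77 \\
             & $u^2y$ & 31 & 48 & 30 & 22 & 13 & 42 & 75 & 54 & 71 & 38 & 89 & 65 & 72 & 51 & 66 \\
    \midrule
    $u = 9$  & $x$    & 1  & 3  & 4  & 6  & 7  & 10 & 13 & 14 & 16 & 20 & 24 & 28 & 30 & 37 & 46 \\
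             & $y$    & 2  & 5  & 8  & 12 & 15 & 43 & 83 & 66 & 65 & 79 & 49 & 55 & 75 & 59 & 58 \\
    \addlinespace
             & $ux$   & 9  & 27 & 36 & 54 & 63 & 90 & 26 & 35 & 53 & 89 & 34 & 70 & 88 & 60 & 50 \\
             & $uy$   & 18 & 45 & 72 & 17 & 44 & 23 & 19 & 48 & 39 & 74 & 77 & 40 & 38 & 76 & 67 \\
    \addlinespace
             & $u^2x$ & 81 & 61 & 51 & 31 & 21 & 82 & 52 & 42 & 22 & 73 & 33 & 84 & 64 & 85 & 86 \\
             & $u^2y$ & 71 & 41 & 11 & 62 & 32 & 25 & 80 & 68 & 78 & 29 & 56 & 87 & 69 & 47 & 57 \\
    \bottomrule
  \end{tabular}
  \caption{The involutions $\sigma_{16}$ and $\sigma_9$.}\label{tab:starters}
\end{table}

Each array lists $1, \ldots, 90$ once.
Let $\sigma_u$ be the involution of $\Z_{91}$ that fixes $0$ and, in every column, exchanges $u^r x$ with $u^r y$ for $r = 0, 1, 2$.
Since $u^3 = 1$ in $\Z_{91}$, it commutes with multiplication by $u$.

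\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Subtracting paired entries of Table~\ref{tab:starters}, we find that the difference map of $\sigma_{16}$ is
  \begin{center}
    \small
    \begin{tabular}{@{}l@{}}
      (1 51 66 80 90 37 23 84 34 78 10 56 86 15 44 33 36 63 50 57 9 83 14 68 81) \\
      (16 88 55 6 75 46 4 70 89 65 69 77 11 58 67 73 30 7 72 2 53 54 42 87 22)   \\
      (74 43 61 5 17 8 64 28 59 39 12 49 85 18 71 76 25 21 60 32 29 45 35 27 79) \\
      (3 62 47 13 41 40 38 20 52 31 48 82 24 26 19)
    \end{tabular}
  \end{center}
  and that of $\sigma_9$ is
  \begin{center}
    \small
    \begin{tabular}{@{}l@{}}
      (7 83 70 30 46 79 59 22 35 78 56 23 24 66 52 63 19 84 88 50 74 76 16      \\
      \qquad 42 65 49 25 34 48 13 21 80 28 64 86 29 47 53 14 39 77 43 33 68 26) \\
      (1 90 67 17 54 37 69 5 2) (3 89 15 8 4 87)                                \\
      (9 82 57 62 31 60 75 45 18) (27 73 44 72 36 55)                           \\
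      (81 10 58 12 6 85 38 41 71) (61 20 32 11 51 40).
    \end{tabular}
  \end{center}
  Both are permutations of $\Z_{91} \setminus \{0\}$, so $\sigma_{16}$ and $\sigma_9$ are starters.
  Only the first has a cycle of length $25$, so by Lemma~\ref{lem:type} the induced 1-factorizations of $K_{92}$ are not isomorphic.

  For either $u$, the multipliers $\pm 1, \pm u, \pm u^2$ reduce to all six nonzero residues modulo $7$, and to the six nonzero squares modulo $13$.
  One of them therefore takes any given element not divisible by $7$ to an element congruent to $1$ modulo $7$.
  As $2$ is not a square modulo $13$, one of them takes any given nonzero multiple of $7$ to $7$ or $14$.
  By Lemma~\ref{lem:multiplier}, every union of two distinct factors is thus isomorphic to $F_0 \cup F_d$ for some $d$ in
  \[ D = \{1, 8, 15, \ldots, 85\} \cup \{7, 14\}. \]
  For both starters and all $d \in D$, the sequence~\eqref{eq:walk} first reaches $d$ at $k = 45$, as Appendix~\ref{app:cycles} shows.
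  So $F_0 \cup F_d$ is a cycle on $92$ vertices, and both 1-factorizations are perfect.
\end{proof}

\section{Future Work}\label{sec:future}

Lemma~\ref{lem:type} assumes neither perfection nor a multiplier, and it holds for every odd $n \ge 3$.
It can thus be tried on any further starters that are found, including two with the same multiplier, although unlike Ihrig's criterion it is only a necessary condition for isomorphism.
The main question left is whether $K_{92}$ has a perfect 1-factorization whose Hamilton cycles can be explained without tracing them.
We know of no such construction.

\appendix

\section{Hamilton Cycles of \texorpdfstring{$K_{92}$}{K92}}\label{app:cycles}

For each $d \in D$ we give the terms $x_1, \ldots, x_{45}$ of~\eqref{eq:walk} in three rows of fifteen.
Each term follows from the one before by two look-ups in Table~\ref{tab:starters}.
For instance, with $\sigma = \sigma_{16}$ and $d = 1$ we get $x_1 = \sigma(\sigma(90) + 1) = \sigma(54) = 12$.
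In every list, $d$ appears in the last place and nowhere else.

\medskip
\noindent The starter $\sigma_{16}$:
{\footnotesize
\begin{verbatim}
d =  1:  12 10 38 62 48  8 39 16 13 49 82 80 22 90  4
         88 77 21 28  2 46 44 31 89 47 73 86 78 85 76
         23 26 79 83 20  9 64 37 87 70 50 61 75  3  1
d =  8:  66 53 38 74 67 60 75 40 44 70 30 37 69 36 78
         81 76 71 52 16 73 25  9 55 46  7 56 87 63 48
         45  6  3  5  1 82 27 89 33 54 84 20 15 47  8
d = 15:  77 23 84 26 20 32 89 42 12 57 56 19  2 69 39
         63 70 36 85 65 35 31 47 38 10 71 51  5 25 28
         68 37 52 75 73 22  1 80 44 53 88 82 17 49 15
d = 22:  37 50 58 71 66 88 35 67  3 41 18 65 25 12 44
         60  2  9 53 79 72 62 89 19 49 56 83 68 36 20
         42 80 63 30 48 75 52 10 39 74 73 26 34 51 22
d = 29:  11 70 23 79  6 19 38 42 41 69 74 27 90 67 34
          9 89 48 10 35 76 13 82 60 54 88 55 64 14 81
         84 68 61  3  4 62  7 52 20 65 40 43 77 71 29
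d = 36:  67 16 74 12 23 63 29 71 11  6 41 89  8 55 21
         65 59 77 14 60 47 81 42 82 68 27 32 45 90 57
         33 83 72 17 62 73 84 40 56 25  7 76 18  5 36
d = 43:  17 27 70 58 37 16  5 46 29 38 30 59 15 61 80
         48 74  7 41 85 24  6 49 87 12 86  4 36 40 51
         68 34 45 69 84 11 13 35 52 28 32 88 90 66 43
d = 50:  76 48 31 75 12 55 18 72 61 32 40 27 14 35 45
         23 71 44  7 19 68 33 80 43 17  1 79 47 69 77
         24 42 60 25 64 65 52 53 58 67 20 62 63  6 50
d = 57:  63  5 50 19 61 58 26 67 44 47 42  9 27  6 20
         83 36 18 68 45 15 52 14 30 40 33 76 43  3 86
          1 87 81 49  8 54 53 74 77  4 29 72 60 24 57
d = 64:  54 90 86 72 35  5 85  4 34 75  9 14 87 32 50
         27 51  1 88 15 16 42 61 22 60 18 31 49 89 78
         45 73 80 69 21 23 48 40 82 44 20 26 13 77 64
d = 71:  27 37 60 56 74 54 44 19 26  6 68 63 55 17 67
         10 32 41 64 23 90 65 34 69 25 80 33 72 52 84
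         73 59 51 77 40 35 75 79 62 18 24 58 57 42 71
d = 78:  84 17 45 83 77  2 55 87 25 79 60 23 76 44  8
         27 81 16 15 34 52 31 24 41 53 36 46 26 37 86
          6 32 33 75 59 48 73 82 54 70 61 38 13 67 78
d = 85:  19 24  9 61  5 18 69 30 82 39 25 78 11 32 54
          6 57 26 33 52 51 46 62 70 10 63 66 36  2 75
         31 35 71 28  1 59 80 87 47 50 49 73 53 37 85
d =  7:  48 35 85 29 63 78 40 25 10 27 77  5 74 41 12
         71 73 50 81 18 76 53 55 36 58 69  6 28 20 72
         32 44 52  9 34 42 62 61 16 89 87 33 37 23  7
d = 14:  81 35 77 39 38 54 19 40 52  3 25 82 41 90 87
         48 56 28 76 75 72 79 45 33 23 74 46  9 67 63
         83 22 55 62 86 50 68  7 36 59 89 73 47 44 14
\end{verbatim}
}

\noindent The starter $\sigma_9$:
{\footnotesize
\begin{verbatim}
d =  1:  49 72 25 67  7 83 19 43 64 27 79 90 30 89 53
         71 61 34 86 35 22 56 73 59 85 38 76 62 68 11
         63 21 52  6  8 65 40 17 14 87 46 55  9  3  1
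d =  8:  32 86 75 46  3 16  6 25 31 15 90 56 10 18 11
         83 88 76 67 27 77 36 44 52 81 59 26 54 14 79
         74 78 35 39 40 73 49 64 61 85 68 87 55  1  8
d = 15:  30 78 37  1 24 56 60 68 17 65 25 46 34 61 29
         71 35  5 57 13 74 80 62 18 79 87 11  4 50 44
         38 66 19 90 27 32 64 53  6 70 10 36 85 28 15
d = 22:  57 40 62  2  6 80 42 43 17 20  3 46 81 37 73
         56  4 11 89 36 38 84 39 60 26 75 41 35 66 47
         83 44 18  7 25 45 32 16 64 23 49 50 34 55 22
d = 29:  76 90 40 52 55 35 61 67 19 18 71 12 45  5 20
         17 24 57 87 30 62 47 88 14 74 33 59 83 58 51
         65 43  8 64 34 21 68 25 78 39 36 63  7  1 29
d = 36:  69  2 62 28 24 33 89 30 13 22 40 63 71 87 85
         76  7 50 51 10 80  4 29 21  3 25 38 59 48 68
         86  6 34 26 65  9 66 79 58 90 39 61 45 17 36
d = 43:  22 13 87  7 81 70 38 18 86 39 72 82  3 17 37
         23 56 48 58 67  2 26 61 80 51 85 79 49 28  6
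         76  4 21 65 75 69 31 44 27 29 34 42 14 89 43
d = 50:  79 21 71 25 69 60  1 45 65 86 62 33 35 26 18
         84 72 59 42 44 12 74  4 34 52 11 53 28 90 73
         24 14 22  5 54 46 10 41 30 70 88 85 15 13 50
d = 57:  10 73 62 76 13 11 87 61 16 56 52 90 78 74 79
         63 64 36 12 49 40 28 38  1 66 30 48 25  5 26
         68 54  8 77 27 15 71 21 47 59 46  9 50 39 57
d = 64:   9 27 71 20 46  1 55 74 65 14 77 33 24 30 37
         68 36 54 63 84 80 88 78 53 82 29 12 19 62 85
          3 35  8 32 43 83 23 70 60 86 11 41  7 67 64
d = 71:  37 14 86 22 35  4 73 36 83 34 38 19 56 70  5
         31 25 15 55 43 49 63 87 27 16 80 74 60 21 61
         11 68  9 39 54 64 50 79 30 85 58  1  6 23 71
d = 78:  40 19  4 61 60 65 18 24 58 42  7 14 21 69  6
         83 71 89 88 75 82 57 45 56 11 72 77 43 79 52
          5 84 23 37 17 31 67 53  2 47 44 29 28 35 78
d = 85:  12  5 27 67 90 38 86 84 54 40 80 11 35 28 81
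         22 24 64 77 15 19 60  4 59 43  9  2 74 58 44
         41 20 83 42 73 66 75 16 36 31 39 32 25 33 85
d =  7:   5 71 60 58  9  4 27 57 89 21 29 47 34 80 72
         90 79 10  6 75 24 41 87 37 25 65 39 55 68 35
         31 33 19 83 50 54  2 69 88 22 66 63 70 11  7
d = 14:  35 58 34  1 72 76 27 12 38 44 74 23 21 73 11
         80 55 30 20 19 54 87 10 15 65 82 33 70 85  8
         41 37 83 22  9 81 69 68 62 24 86 67 39  3 14
\end{verbatim}
}

\end{document}
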